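\documentclass[envcountsame]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Del}{\mathrm{D}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\later}{\mathsf{later}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\run}{\mathit{run}}
\newcommand{\first}{\mathit{first}}
\newcommand{\order}{\sqsubseteq}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\newcommand{\trunc}[1]{\lVert #1 \rVert}
\newcommand{\jdgeq}{\vcentcolon\equiv}

\begin{document}

\title{Partial Computations and Their Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A Short Comparison of the Partiality Monad\\
  with the Quotiented Delay Monad}
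\institute{}
\maketitle

\begin{abstract}
  Partial computations over a set can be represented by delayed
  computations modulo weak bisimilarity, by monotone sequences modulo
  the corresponding relation, or by a quotient inductive-inductive
  type. Altenkirch, Danielsson and Kraus proved that countable choice
  makes the three representations equivalent.

  We give a short proof of their theorem. A direct induction shows that
  an element of the inductive-inductive type is determined by its set
  of values. All that remains is an unbounded search and the fact that
  a countable union of enumerable sets is enumerable. The proof also
  shows exactly which consequence of choice the theorem requires.
\end{abstract}

\section{Introduction}

In a type theory whose functions are total, a program that may diverge
has to be represented as data. Capretta's \emph{delay
monad}~\cite{capretta} does this with a coinductive type $\Del(A)$,
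whose elements either return a value in $A$ or take a step and continue.
To forget the number of steps, one takes the quotient by \emph{weak
bisimilarity}. Chapman, Uustalu and Veltri~\cite{cuv} gave this quotient
a monad structure with the help of countable choice.

Altenkirch, Danielsson and Kraus~\cite{adk} avoided choice by
introducing a quotient inductive-inductive type (QIIT) $A_\bot$, the
free pointed $\omega$-cpo on $A$. Their main
theorem~\cite[Theorem~15]{adk} says that, under countable choice,
$A_\bot$ is equivalent both to the quotiented delay monad and to a
quotient of monotone sequences.

We know of two routes to this result. The original one first
characterises the inequalities $\eta(a) \order y$ in $A_\bot$ and
deduces that the elements $\eta(a)$ are maximal. It then constructs an
equivalence between delayed computations and monotone sequences, and
compares sequences with $A_\bot$ by separate order-theoretic arguments
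for well-definedness, injectivity and surjectivity. The other route,
taken by Chapman et al.~\cite{cuv}, is to show that the quotient is
itself a free pointed $\omega$-cpo. This requires least upper bounds on
the quotient, and a well-defined, continuous and unique extension of any
map from $A$ to a pointed $\omega$-cpo. Bidlingmaier, Faissole and
Spitters~\cite[Sect.~3]{bfs} sketch an argument of this kind for more
general completions.

Here we compare the constructions inside the powerset of $A$. Every
computation, in any of the three senses, has a set of values. The two
quotients identify computations with the same values by definition, and
a short induction shows that $A_\bot$ does so too. Thus we only need to
know \emph{which subsets of $A$ occur}. This question involves neither
equivalence classes nor the order of the QIIT.

The ingredients have precedents. The view of partial elements as
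subsingletons with semidecidable extent goes back to
Rosolini~\cite{rosolini}, and Escard\'o and Knapp~\cite{ek} related it
to the quotiented delay monad. Our map from $A_\bot$ to the powerset
collects the predicates defined, in joint work with Capriotti,
in~\cite[Sect.~3.3]{adk}, and choice is combined with a pairing function
as in~\cite[Sect.~4.2]{adk}. That values determine the order is known
for $\one_\bot$~\cite{gilbert,bfs}; see also Escard\'o's quasidecidable
propositions~\cite{typetopology}. A version for general $A$, in which
$a$ counts as a value of $x$ when $x = \eta(a)$, is derived from the
characterisation of the order in the Agda library~\cite{agda}. De Jong
and Escard\'o~\cite{dje} treat partial elements as suprema of their
values for the lifting monad. Our contribution is the resulting proof:
the embedding comes first, straight from the universal property, and
makes the rest of the order theory unnecessary.

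Section~\ref{sec:background} fixes the setting. The proof occupies
Sects.~\ref{sec:values} and~\ref{sec:comparison}, and uses no result
from the works above. Section~\ref{sec:applications} gives two further
consequences, and Sect.~\ref{sec:discussion} lists the steps that have
been eliminated.

\section{Background: Subsets, Quotients and Choice}
\label{sec:background}

The type theory is that of~\cite{adk}: intensional Martin-L\"of type
theory with function extensionality, propositional extensionality, set
quotients, coinductive types whose equality is bisimilarity, and the
QIIT recalled below. Terminology follows the HoTT book~\cite{hott}. We
write $\trunc{-}$ for propositional truncation. Existence is always
meant in the truncated sense, so a witness may be used whenever the goal
is a proposition. \emph{Countable choice} is the principle
\[
  \bigl(\Pi_{n:\N}\, \trunc{B(n)}\bigr) \to \trunc{\Pi_{n:\N}\, B(n)}
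\]
for type families $B$. It is assumed only where we say so.

Fix a set $A$, and let $\Prop$ be the type of propositions in its
universe. By the extensionality principles, the type
$\Pow(A) \jdgeq (A \to \Prop)$ of \emph{subsets} is a set, partially
ordered by inclusion. Equality of subsets can thus be read as mutual
inclusion, which does not raise the universe level. Unions are defined
using $\exists$. A subset is a \emph{subsingleton} if any two of its
members are equal. The \emph{values} of a sequence
$g : \N \to A + \one$ form the subset
\[
  \val{g} \;\jdgeq\; \{\, a \mid \exists n.\ g_n = \inl(a) \,\},
\]
and a subset is \emph{enumerable} if it equals $\val{g}$ for some $g$.

We use one standard fact about quotients. Suppose that $Y$ is a set and
that $f : X \to Y$ has \emph{kernel} $\sim$, meaning that
$f(x) = f(x') \leftrightarrow x \sim x'$. Then $f$ induces an injection
$X/{\sim} \to Y$, which is an equivalence if $f$ is
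surjective~\cite[Sect.~6.10 and Theorem~4.6.3]{hott}.

\section{The Partiality Monad and Its Values}
\label{sec:values}

We recall the definition of $A_\bot$, embed it into $\Pow(A)$, and then
examine the subsets in the image.

\subsection{The Definition and Partiality Induction}

\begin{definition}[partiality algebras~\cite{adk}]
  A \emph{partiality algebra} over $A$ is a partially ordered set
  $(X,\order)$ with a least element $\bot$, a function
  $\eta : A \to X$, and a least upper bound $\bigsqcup_n x_n$ for each
  increasing sequence $(x_n)_{n:\N}$. A \emph{morphism} is a monotone
  function preserving $\bot$, $\eta$ and $\bigsqcup$. The QIIT $A_\bot$
  is the initial partiality algebra: it has exactly one morphism to
  each partiality algebra, in any universe.
\end{definition}

Initiality gives \emph{partiality induction}: a property holds
throughout $A_\bot$ if it holds for $\bot$ and every $\eta(a)$, and is
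closed under $\bigsqcup$. Indeed, the elements with the property form a
subalgebra. The morphism from $A_\bot$ into this subalgebra, followed by
the inclusion, is the identity by uniqueness.

\subsection{An Embedding into the Powerset}

The powerset is a partiality algebra, with inclusion, the empty subset,
singletons and unions. Hence there is a monotone map
$\val{-} : A_\bot \to \Pow(A)$ with
\begin{equation}\label{eq:values}
  \textstyle
  \val{\bot} = \emptyset, \qquad
  \val{\eta(a)} = \{a\}, \qquad
  \val{\bigsqcup_n x_n} = \bigcup_n \val{x_n}.
\end{equation}
This map loses no information, because each element is the least upper
bound of its values:

\begin{lemma}\label{lem:embedding}
  For $x, y : A_\bot$, if $\val{x} \subseteq \val{y}$ then
  $x \order y$. In particular, $\val{x} = \val{y}$ implies $x = y$.
\end{lemma}
\begin{proof}
  Fix $y$ and put $U \jdgeq \{\, a \mid \eta(a) \order y \,\}$. We prove
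  \[
    x \order y \;\leftrightarrow\; \val{x} \subseteq U
  \]
  by partiality induction on $x$. For $\bot$ both sides are true, and
  for $\eta(a)$ both say that $\eta(a) \order y$. For a least upper
  bound, the inductive hypothesis gives the middle step of
  \[
    \textstyle
    \bigsqcup_n x_n \order y
    \;\leftrightarrow\; (\forall n.\ x_n \order y)
    \;\leftrightarrow\; (\forall n.\ \val{x_n} \subseteq U)
    \;\leftrightarrow\; \bigcup_n \val{x_n} \subseteq U.
  \]
  Taking $x$ to be $y$ shows that $\val{y} \subseteq U$. So
  $\val{x} \subseteq \val{y}$ implies $\val{x} \subseteq U$, that is,
  $x \order y$. The second claim follows by antisymmetry.
  \qed
\end{proof}

\begin{lemma}\label{lem:enumerable}
  For every $x : A_\bot$ the subset $\val{x}$ is a subsingleton. Under
  countable choice it is also enumerable.
\end{lemma}
\begin{proof}
  We use partiality induction and~\eqref{eq:values}. The subsets
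  $\emptyset$ and $\{a\}$ are subsingletons, enumerated by constant
  sequences. An increasing union of subsingletons is a subsingleton,
  since any two of its members lie in a common term. Finally, if each
  $\val{x_n}$ is enumerable, countable choice provides sequences $g^n$
  with $\val{g^n} = \val{x_n}$ for all $n$. Then
  $g_{\langle n,k \rangle} \jdgeq g^n_k$ enumerates the union, where
  $\langle -,- \rangle : \N \times \N \to \N$ is a bijection.
  \qed
\end{proof}

\section{Comparison with the Delay Monad}
\label{sec:comparison}

We now introduce the other two representations, together with their
values.

\begin{definition}[delayed computations]
  The type $\Del(A)$ is coinductive, with constructors
  $\now : A \to \Del(A)$ and $\later : \Del(A) \to \Del(A)$. Put
  \[
    d \downarrow a \;\jdgeq\; \Sigma_{k:\N}\, d = \later^k(\now(a)),
    \qquad
    \val{d} \;\jdgeq\; \{\, a \mid d \downarrow a \,\}.
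  \]
  \emph{Weak bisimilarity}, $d \sim_{\Del} e$, means that $\val{d}$ and
  $\val{e}$ have the same members.
\end{definition}

No truncation is needed in this definition. The constructors form an
equivalence $A + \Del(A) \simeq \Del(A)$ and $A$ is a set, so the type
$\later^j(\now(a)) = \later^k(\now(a))$ is contractible for $j = k$ and
empty otherwise. Thus $d \downarrow a$ is a proposition.

\begin{definition}[monotone sequences]
  A sequence $s : \N \to A + \one$ is \emph{monotone} if
  $s_n = \inl(a)$ always implies $s_{n+1} = \inl(a)$. These sequences
  form a set $\Seq_A$, and $s \sim_{\Seq} t$ means that $\val{s}$ and
  $\val{t}$ have the same members.
\end{definition}

In~\cite{adk} monotonicity is phrased as ``either $s_n = s_{n+1}$, or
$s_n = \inr(\star) \neq s_{n+1}$''. A case distinction on $s_n$ and
$s_{n+1}$ shows that this is the same condition.

The plan is to pass from an enumeration back to $A_\bot$ along maps
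\[
  (\N \to A + \one) \xrightarrow{\ \first\ } \Del(A)
  \xrightarrow{\ \run\ } \Seq_A \xrightarrow{\ w\ } A_\bot,
\]
keeping track of nothing but the values.

\subsection{Searching and Running}

The first two maps are the usual ones (cf.~\cite[Sect.~4.1]{adk}).
Unbounded search is defined by guarded corecursion:
\[
  \first(g) \;\jdgeq\;
  \begin{cases}
    \now(a) & \text{if } g_0 = \inl(a),\\
    \later(\first(\lambda n.\, g_{n+1})) & \text{if } g_0 = \inr(\star).
  \end{cases}
\]
Running a computation for $n$ steps is defined by recursion on $n$:
\begin{gather*}
  \run(\now(a))_n \jdgeq \inl(a), \qquad
  \run(\later(d))_0 \jdgeq \inr(\star), \\
  \run(\later(d))_{n+1} \jdgeq \run(d)_n.
\end{gather*}

\begin{lemma}\label{lem:search}
  If $\val{g}$ is a subsingleton, then $\val{\first(g)} = \val{g}$. For
  every $d : \Del(A)$, the sequence $\run(d)$ is monotone and
  $\val{\run(d)} = \val{d}$.
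\end{lemma}
\begin{proof}
  Unfolding the definitions, by induction on $k$ and on $n$
  respectively, gives
  \begin{align*}
    \first(g) = \later^k(\now(a))
      &\;\leftrightarrow\;
      g_k = \inl(a) \,\wedge\, \forall i < k.\ g_i = \inr(\star), \\
    \run(d)_n = \inl(a)
      &\;\leftrightarrow\;
      \exists k \leq n.\ d = \later^k(\now(a)).
  \end{align*}
  The second line yields both claims about $\run$, and the first yields
  $\val{\first(g)} \subseteq \val{g}$. Conversely, if $g_n = \inl(a)$,
  take the least $k \leq n$ for which $g_k$ has the form $\inl(b)$.
  Then $b \in \val{\first(g)}$, and $b = a$ since $\val{g}$ is a
  subsingleton.
  \qed
\end{proof}

\subsection{The Equivalence}

Let $\iota : A + \one \to A_\bot$ send $\inl(a)$ to $\eta(a)$ and
$\inr(\star)$ to $\bot$. For $s : \Seq_A$ the sequence $\iota \circ s$
is increasing, as each term is either $\bot$ or equal to the next. The
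canonical map $w : \Seq_A \to A_\bot$ of~\cite{adk} is
$w(s) \jdgeq \bigsqcup_n \iota(s_n)$. By~\eqref{eq:values},
\begin{equation}\label{eq:w}
  \textstyle
  \val{w(s)} \;=\; \bigcup_n \val{\iota(s_n)} \;=\; \val{s}.
\end{equation}

\begin{theorem}[Altenkirch, Danielsson and Kraus]\label{thm:main}
  For every set $A$, the maps $w$ and $w \circ \run$ induce injections
  \[
    \tilde w : \Seq_A/{\sim_{\Seq}} \to A_\bot
    \qquad\text{and}\qquad
    \Del(A)/{\sim_{\Del}} \to A_\bot.
  \]
  Under countable choice both are equivalences, so that
  $\Del(A)/{\sim_{\Del}} \simeq \Seq_A/{\sim_{\Seq}} \simeq A_\bot$.
\end{theorem}
\begin{proof}
  Both $w$ and $w \circ \run$ preserve values, by~\eqref{eq:w} and
  Lemma~\ref{lem:search}. By Lemma~\ref{lem:embedding}, elements of
  $A_\bot$ are equal exactly when they have the same values. The
  kernels of the two maps are therefore $\sim_{\Seq}$ and
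  $\sim_{\Del}$, and we obtain the injections.

  Assume countable choice and let $x : A_\bot$. By
  Lemma~\ref{lem:enumerable}, $\val{x}$ is a subsingleton of the form
  $\val{g}$. Hence
  \[
    \val{w(\run(\first(g)))} = \val{\first(g)} = \val{g} = \val{x},
  \]
  and Lemma~\ref{lem:embedding} gives $w(\run(\first(g))) = x$. So both
  maps are surjective.
  \qed
\end{proof}

\section{Applications}
\label{sec:applications}

The following consequences are not needed for Theorem~\ref{thm:main}.

\subsection{The Ordering Relation}

The facts on which the original proof is built~\cite[Lemma~7 and
Corollary~8]{adk} can now be read off, without choice. Monotonicity of
$\val{-}$ and Lemma~\ref{lem:embedding} give
$\eta(a) \order y \leftrightarrow a \in \val{y}$. Thus
\eqref{eq:values} says that $\eta(a) \order \bot$ is false, that
$\eta(a) \order \eta(b)$ means $a = b$, and that
$\eta(a) \order \bigsqcup_n x_n$ means $\exists n.\ \eta(a) \order x_n$.
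Moreover, $\eta(a) \order y$ forces the subsingleton $\val{y}$ to be
$\{a\}$, and so $y = \eta(a)$.

\subsection{How Much Choice Is Needed}

A proposition is \emph{semidecidable} if it is equivalent to
$\exists k.\ \beta_k = 1$ for some $\beta : \N \to \two$. It is well
known that countable choice makes these propositions closed under
countable joins, and that $\one_\bot$ can stand in for them when choice
is unavailable; see de Jong et al.~\cite{dkmn} for a recent account.
This closure property is exactly what the theorem requires.

\begin{proposition}
  The following are logically equivalent:
  \begin{enumerate}
  \item If each $P_n$ is semidecidable, then so is $\exists n.\ P_n$.
  \item Both injections of Theorem~\ref{thm:main} are equivalences for
    every set $A$.
  \item The map $\tilde w$ is an equivalence for $A \jdgeq \one$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Assume~(1). Choice was used only to enumerate a subsingleton
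  $S = \bigcup_n S_n$ in which each $S_n$ is enumerable. The
  propositions ``$S_n$ is inhabited'' are semidecidable, so ``$S$ is
  inhabited'' is semidecided by some $\beta$. As
  $\Sigma_{a:A}\, a \in S$ is a proposition, a proof of $\beta_k = 1$
  yields the member $a$ of $S$. Put $g_k \jdgeq \inl(a)$ in that case,
  and $g_k \jdgeq \inr(\star)$ otherwise. Then $\val{g} = S$, and~(2)
  follows as before. Clearly~(2) implies~(3).

  Assume~(3). Subsets of $\one$ are propositions, and the enumerable
  ones are the semidecidable ones. Given semidecidable $P_n$, each
  $Q_n \jdgeq P_0 \vee \dots \vee P_n$ is semidecidable, by induction on
  $n$ using pointwise maxima of binary sequences. By
  Lemma~\ref{lem:search} and~\eqref{eq:w} there is an
  $x_n : \one_\bot$ with $\val{x_n} = Q_n$. By
  Lemma~\ref{lem:embedding} it is unique, so the sequence $(x_n)$ can
  be formed without choice, and by the same lemma this sequence is
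  increasing. Now~(3) gives an $s$ with $w(s) = \bigsqcup_n x_n$.
  Taking values, we see that $\exists n.\ P_n$ is the semidecidable
  proposition $\val{s}$.
  \qed
\end{proof}

\section{Discussion}
\label{sec:discussion}

Several steps of the proof in~\cite{adk} have no counterpart in the
proof of Theorem~\ref{thm:main}. We did not characterise
$\eta(a) \order y$ or show that $\eta(a)$ is maximal. We did not show
that $\Del(A)$ and $\Seq_A$ are equivalent, and so gave no proof by
coinduction. We did not extract an index from a truncated termination
statement about a sequence. The three order-theoretic arguments about
$w$, including the two inequalities in the proof of surjectivity, have
been replaced by Lemma~\ref{lem:embedding} and equation~\eqref{eq:w}.
In contrast to the route through freeness~\cite{cuv,bfs}, we defined no
order or least upper bounds on either quotient, and verified no
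universal property. The only algebras involved are $A_\bot$, its
subalgebras, and the powerset.

Like the original proof, ours relies on propositional extensionality
and large elimination. Unlike it, ours has not been checked in a proof
assistant.

\end{document}
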